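\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{noname}[theorem]{}
\numberwithin{equation}{theorem}

\newcommand{\PP}{\mathbf P}
\newcommand{\Aff}{\mathbf A}
\newcommand{\kk}{\mathbf k}
\newcommand{\SO}{\mathcal O}
\newcommand{\ST}{\mathcal T}
\newcommand{\SF}{\mathcal F}
\newcommand{\SH}{\mathcal H}
\newcommand{\SL}{\mathcal L}
\newcommand{\SZ}{\mathcal Z}
\newcommand{\wphi}{\widetilde\varphi}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\title[Deforming a finite morphism to an embedding]{A necessary and sufficient infinitesimal condition to deform a finite morphism to an embedding}
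\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14B10, 14D15, 14E20, 14Q20}
\keywords{deformation of morphisms, embedding, double cover, finite determinacy}

\begin{document}

\begin{abstract}
We characterize the finite morphisms $\varphi$ from a smooth projective variety to $\PP^N$ that can be deformed to an embedding. They are those having an infinitesimal deformation of a certain explicit order which destroys all double points and extends to a second explicit order. Nothing is assumed on the image of $\varphi$ or on its obstructions. The sufficient condition of Gallego, Gonz\'alez and Purnaprajna is a special case, of order one. For fixed $N$ our orders are exponential in a power of the degree and sectional genus. We prove that growth of this kind is unavoidable, already for unobstructed double covers of smooth surfaces in $\PP^5$. For nonspecial morphisms from curves, on the other hand, order two is enough and order one is not.
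\end{abstract}

\maketitle

\section*{Introduction}

The aim of this article is to decide, by means of infinitesimal deformations, whether a finite morphism $\varphi:X\to\PP^N$ from a smooth projective variety can be deformed to an embedding. Theorem~\ref{main} does this for every such $\varphi$. We call a deformation of $\varphi$ over $\kk[t]/(t^{k+1})$ \emph{separating} if it contracts no flat family of subschemes of length two, even after extracting a root of $t$. Let $d\geq2$ bound the degree and the sectional genus of $(X,\varphi^*\SO(1))$ and let $\kappa=2^{d^{300N^3}}$. We prove that \emph{$\varphi$ deforms to an embedding if and only if it has a separating deformation of order $\kappa$ that extends to order $\kappa^2$}. Moreover, a separating deformation of any order $k$ is enough, provided it extends to order $\kappa k$.

\medskip
\noindent The starting point is a theorem of Gallego, Gonz\'alez and Purnaprajna \cite[Theorem 1.5]{GGP}. They assume that $\varphi$ has smooth image, is unobstructed and has an algebraic formally semiuniversal deformation. They show that $\varphi$ then deforms to an embedding if a homomorphism $\Psi_2(\nu)$, attached by Gonz\'alez \cite{Gon} to a first order deformation $\nu$, is surjective. They also observe that this condition is not necessary. Their criterion is the one used in later constructions, such as those of \cite{BGMR}. In the converse direction, the closest result we know is the structure theorem of Catanese and Lee \cite{CL}, which describes limits of embeddings of codimension one. Theorem~\ref{main} is an equivalence in every codimension, and it needs none of the three standing hypotheses of \cite{GGP}. Their theorem is recovered in Corollary~\ref{cor}.

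\medskip
\noindent It is easy to see that a given family is generically an embedding exactly when one of its jets is separating (Proposition~\ref{families}); this is in the spirit of the sufficiency of jets in singularity theory \cite{BL}. The real question is which order is needed when no family is given. For the upper bound we write equations of controlled size for the deformations of $\varphi$ and for their double points. We then use Koll\'ar's Nullstellensatz \cite{Kol} and a form of the \L ojasiewicz inequality of \cite{JKS}.

\medskip
\noindent The other two sections study the order in concrete situations. In Section~\ref{curves.section} we treat curves under the cohomological hypothesis of \cite[Theorem 1.8]{GGP}, and find that the exact order is two (Theorem~\ref{curves} and Example~\ref{example}). The same example shows that, already in order one, our condition applies to morphisms that $\Psi_2$ does not reach.

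\medskip
\noindent One might hope that some fixed order works in higher dimension too, at least for unobstructed covers of smooth varieties. In Section~\ref{lower.section} we disprove this. In every dimension $m\geq2$ we construct unobstructed double covers of smooth subvarieties of $\PP^{2m+1}$ that deform to embeddings, but have no separating deformation of order less than $2^{d^\varepsilon}$, where $\varepsilon=\varepsilon(m)>0$ and $d$ is arbitrarily large. A variant shows that the extension required in Theorem~\ref{main} has to be exponentially long as well (Theorem~\ref{lower}). Thus, for fixed $m\geq 2$ and $N\geq 2m+1$, the best possible $\kappa$ is $\exp(d^{\Theta(1)})$. The idea of encoding equations in a plane configuration is due to von Staudt and Mn\"ev, and that of transferring them to smooth varieties by blow--ups and covers is Vakil's \cite{Vak}.

\section{A necessary and sufficient condition to deform finite morphisms to embeddings}\label{main.section}

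In this section we define separating deformations, compare them with the condition of \cite{GGP} and prove the main theorem.

\begin{noname}\label{setup}
{\bf Notation and conventions.}
\begin{enumerate}
\item The ground field $\kk$ is algebraically closed of characteristic $0$.
\item $X$ is a smooth irreducible projective variety of dimension $m\geq1$, $\varphi:X\to\PP^N$ is a finite morphism and $L=\varphi^*\SO(1)$. The sectional genus $g$ is given by $2g-2=(K_X+(m-1)L)L^{m-1}$. We fix an integer $d\geq\max\{2,L^m,g\}$ and put $\kappa=2^{d^{300N^3}}$.
\item A \emph{deformation} of $\varphi$ over a pointed scheme $(T,0)$ is a $T$--morphism $\Phi:\mathcal X\to\PP^N_T$, with $\mathcal X$ smooth and proper over $T$, together with an identification $\Phi_0=\varphi$. It has \emph{order} $k\geq1$ if $T=\Delta_k=\Spec\kk[t]/(t^{k+1})$. We say that $\varphi$ \emph{deforms to an embedding} if it has a deformation over a smooth algebraic curve all of whose members, except perhaps $\Phi_0$, are closed immersions.
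\item $R=\bigcup_e\kk[[t^{1/e}]]$ is the ring of Puiseux series; its fraction field is algebraically closed. The valuation $v$ is normalized by $v(t)=1$. The valuation of a vector is the least valuation of its entries.
\end{enumerate}
\end{noname}

\begin{definition}\label{def}
Let $A$ be a local ring. A \emph{double point} of an $A$--morphism $f:Z\to\PP^N_A$ is a closed subscheme $\xi\subset Z$, finite and free of rank $2$ over $A$, such that $f|_\xi$ factors through a section of $\PP^N_A\to\Spec A$. A deformation $\wphi:\widetilde X\to\PP^N_{\Delta_k}$ of $\varphi$ is \emph{separating} if, for every $e\geq1$, its base change to $\kk[s]/(s^{e(k+1)})$ by $t=s^e$ has no double point.
\end{definition}

\noindent To check this condition in practice, identify $\SO_X$ with $t^k\SO_{\widetilde X}$ and consider the subsheaf
\[
\SF(\wphi)=\{u\in\varphi_*\SO_X \ :\ t^ku \text{ is in the image of } \SO_{\PP^N_{\Delta_k}}\to\wphi_*\SO_{\widetilde X}\}.
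\]
In the setting of \cite{GGP}, $\varphi$ is a cover $\pi:X\to Y$ of a smooth subvariety $Y$ with ideal sheaf $\mathcal I$, and $\pi_*\SO_X=\SO_Y\oplus\mathcal E$. A first order deformation $\wphi$, of class $\nu$, defines $\Psi(\nu):\mathcal I/\mathcal I^2\to\pi_*\SO_X$ by $\wphi^*f=t\,\Psi(\nu)(f)$. Its component in $\mathcal E$ is $\Psi_2(\nu)$, so
\[
\SF(\wphi)=\SO_Y\oplus\operatorname{im}\Psi_2(\nu).
\]

\begin{proposition}\label{compare}
\begin{enumerate}
\item If $\SF(\wphi)$ generates $\varphi_*\SO_X$ as an algebra, then $\wphi$ is separating. In particular, a first order deformation with $\Psi_2(\nu)$ surjective is separating.
\item If $\varphi$ is a double cover of a smooth subvariety, then a first order deformation is separating if and only if $\Psi_2(\nu)$ is surjective.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\xi$ be a double point over $A=\kk[s]/(s^{e(k+1)})$, with closed fiber $\xi_0$. Let $u$ be a section of $\SF(\wphi)$ near $\varphi(\xi_0)$ and lift it to a section $\tilde u$ of $\wphi_*\SO_{\widetilde X}$. Functions pulled back from $\PP^N_A$ restrict to elements of $A$ on $\xi$. So the class of $\tilde u$ in $\SO_\xi/A\simeq A$ is killed by $t^k$, that is, it lies in $tA$. Hence $u$ is constant on $\xi_0$. Since $\varphi$ is finite, $\varphi_*\SO_X$ surjects onto $\SO_{\xi_0}$, so it is not generated by $\SF(\wphi)$. This proves (1).

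For (2), suppose that $\Psi_2(\nu)$ vanishes at $y\in Y$. Choose local parameters $y_1,\dots,y_m,f_1,\dots,f_{N-m}$ of $\PP^N$ at $y$ with $f_j\in\mathcal I$. The $\pi^*y_i$ form a regular sequence along $\pi^{-1}(y)$, so there the $\wphi^*y_i$ define a subscheme $\xi$ which is free of rank $2$ over $\Delta_1$. Each $\wphi^*f_j=t\,\Psi(\nu)(f_j)$ restricts on $\xi$ to an element of $\kk t$. Thus $\xi$ is a double point.
\end{proof}

\begin{proposition}\label{families}
\begin{enumerate}
\item Let $\wphi$ be separating of order $k$. Let $\Phi$ be a deformation of $\varphi$ over $\kk[[s]]$, where $t=s^e$, that agrees modulo $t^{k+1}$ with the base change of $\wphi$. Then the generic fiber of $\Phi$ is a closed immersion.
\item Let $\Phi$ be a deformation of $\varphi$ over a smooth curve, with local parameter $t$ at $0$. Its members in some punctured neighborhood of $0$ are closed immersions if and only if $\Phi|_{\Delta_k}$ is separating for some $k$.
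\end{enumerate}
\end{proposition}

\begin{proof}
Over an algebraically closed field, a morphism from a proper scheme to $\PP^N$ is a closed immersion if and only if it has no double point. So, if (1) fails, then after extracting a root of $s$ there is a double point over $\kk((s))$. Its closure $\xi$ is finite and free of rank $2$ over $\kk[[s]]$. Its image extends to a section of $\PP^N_{\kk[[s]]}$, and $\Phi|_\xi$ factors through this section because $\xi$ is flat. Reducing modulo $t^{k+1}$ gives a contradiction.

Being a closed immersion is an open condition on the base, so (1) gives one implication of (2). For the other, shrink the curve so that $\Phi$ is finite and is a closed immersion away from $0$. The cokernel of $\SO_{\PP^N_T}\to\Phi_*\SO_{\mathcal X}$ is then killed by some $t^k$. Thus $\SF(\Phi|_{\Delta_k})=\varphi_*\SO_X$ and Proposition~\ref{compare} applies.
\end{proof}

\noindent To obtain bounds we need the following known results.

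\begin{noname}\label{tools}
{\bf Effective tools.} Let $J\subset\kk[x_1,\dots,x_n]$ be generated in degrees at most $\delta$, where $\delta\geq3$.
\begin{enumerate}
\item The degrees of the irreducible components of $V(J)$ add up to at most $\delta^n$. An irreducible affine variety of degree $a$ is the zero set of polynomials of degree at most $a$ \cite{Hei}.
\item If $f$ vanishes on $V(J)$, then $f^{\delta^n}\in J$ \cite[Corollary 1.7]{Kol}.
\item The ideal sheaf of a smooth projective variety of dimension $m$ and degree $a$ is generated by forms of degree $a$ and is $(m+1)a$--regular (Mumford; see \cite[Theorem 3.12]{BM} and \cite[\S1.8]{Laz}).
\item If $P$ is a nef divisor and $Q$ an ample divisor on an $m$--fold, then $P^m\leq(P\cdot Q^{m-1})^m$ \cite[\S1.6]{Laz}.
\end{enumerate}
We put
\[
\rho=(m+1)(6d)^m,\quad N'=(N+1)(2m+2)-1,\quad b=(\rho+2)^{N'},\quad \beta=2^{b^3}.
\]
Since $\rho+2\leq(18d)^m\leq d^{6N}$ and $N'\leq8N^2$, we have $b\leq d^{48N^3}$. Therefore
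\begin{equation}\label{numbers}
b^{b^2}\leq\beta,\qquad 2\beta^2\leq\beta^{2b^2+1}\leq2^{b^6}\leq\kappa.
\end{equation}
\end{noname}

\noindent The next lemma uses the usual determinantal equations of a chart of the Hilbert scheme.

\begin{lemma}\label{chart}
There exist $n\leq b^2$, a closed subscheme $\SH\subset\Aff^n$ through $0$ defined by equations of degree at most $b$, and a closed subscheme $\SZ\subset\PP^N\times\PP^{2m+1}\times\SH$, such that
\begin{enumerate}
\item $\SZ$ is defined by forms of bidegree $(\rho,\rho)$ whose coefficients are polynomials of degree at most $1$ on $\Aff^n$;
\item over a neighborhood $\SH^\circ$ of $0$, the projection $\SZ\to\PP^N_\SH$ is a deformation of $\varphi$; and
\item every deformation of $\varphi$ of finite order is a pullback of this one.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $L$ is ample and base--point--free, $P=K_X+(m+2)L$ is very ample \cite[Example 1.8.23]{Laz}, and $H^1(P)=0$. With $\varphi$ and $2m+2$ general sections of $P$ we embed $X$ in the Segre variety $\PP^N\times\PP^{2m+1}\subset\PP^{N'}$. By \ref{tools}~(4) the degree of $X$ is at most $(2g-2+4L^m)^m\leq(6d)^m$. Let $S$ be the coordinate ring of $\PP^{N'}$ and let $I'\subset I$ be the ideals of the Segre variety and of $X$. By \ref{tools}~(3), $I$ is $\rho$--regular. Hence $I_{\geq\rho}$ is generated by $I_\rho$, and the relations are generated by linear ones \cite{EG}. Note that $\dim S_\rho\leq\dim S_{\rho+1}\leq b$.

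Write $S_\rho=I_\rho\oplus C$ and let $\Aff^n=\Hom(I_\rho/I'_\rho,C)$. For $x\in\Aff^n$ consider
\[
\mu_x:I_\rho\otimes S_1\to S_{\rho+1},\qquad F\otimes\ell\mapsto(F+x(F))\ell.
\]
We define $\SH$ by the minors of $\mu_x$ of size $\dim I_{\rho+1}+1$, and $\SZ$ by the forms $F+x(F)$, $F\in I_\rho$. Then $\SZ$ lies in the Segre variety and (1) holds.

Over $\SO_{\SH,0}$ the matrix $\mu_x$ has an invertible minor of size $\dim I_{\rho+1}$ and all larger minors vanish. So its kernel surjects onto that of $\mu_0$. Thus all relations among the generators of $I_{\geq\rho}$ lift, and $\SZ$ is flat over $\SO_{\SH,0}$. As $\SZ$ is proper over $\SH$ and $\SZ_0=X$ is smooth, (2) follows.

Let $\wphi:\widetilde X\to\PP^N_A$ be a deformation over $A=\kk[t]/(t^{k+1})$. The line bundle $\omega_{\widetilde X/A}\otimes\wphi^*\SO(m+2)$ lifts $P$, and the chosen sections lift because $H^1(P)=0$. So $\widetilde X$ embeds in $\PP^N_A\times_A\PP^{2m+1}_A$. By regularity and base change, the pieces of degrees $\rho$ and $\rho+1$ of its ideal in $\PP^{N'}_A$ are free direct summands lifting $I_\rho$ and $I_{\rho+1}$. The first one generates the ideal sheaf of $\widetilde X$ and is the graph of some $x\in\Aff^n(A)$ reducing to $0$. Since $\mu_x$ factors through the second one, $x\in\SH(A)$. This proves (3).
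\end{proof}

\noindent The following is a version of the inequality of \cite{JKS}. We include the short argument.

\begin{lemma}\label{loj}
Let $x\in\kk[[t]]^n$ and suppose that $v(f(x))\geq l$ for all $f$ in the ideal of $\SH$. Then there exists $y\in\SH(R)$ with $v(x-y)\geq l/\beta^2$.
\end{lemma}

\begin{proof}
Let $\SH_j$ be the reduced irreducible components of $\SH$ and $\delta_j$ their degrees, so $\sum\delta_j\leq\beta$. Choose a linear projection $p_j:\Aff^n\to\Aff^{\dim\SH_j}$ which is finite on $\SH_j$. The points $y$ of $\SH_j$ over the fraction field of $R$ with $p_j(y)=p_j(x)$ form a nonempty finite set, contained in $R^n$ by integrality. A general linear form $\ell$ over $\kk$ satisfies $v(\ell(x-y))=v(x-y)$ for all these points and all $j$. Let $q$ be the largest of these valuations; we may assume it is finite.

The image of $\SH_j$ under $(p_j,\ell)$ is a hypersurface. Its equation $P_j$ has degree at most $\delta_j$ and is monic in the last variable. So $f_j=P_j(p_j,\ell)$ vanishes on $\SH_j$, and $f_j(x)$ is a product of at most $\delta_j$ factors $\ell(x-y)$. Hence $f=\prod f_j$ satisfies $v(f(x))\leq\beta q$. By \ref{tools}~(2), $f^\beta$ is in the ideal of $\SH$, so $l\leq\beta^2q$.
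\end{proof}

\begin{theorem}\label{main}
Let $\varphi:X\to\PP^N$ be any finite morphism from a smooth projective variety and let $\kappa$ be as in Notation~\ref{setup}. The following are equivalent:
\begin{enumerate}
\item[(a)] $\varphi$ deforms to an embedding;
\item[(b)] $\varphi$ has a separating deformation of order $\kappa$ that extends to order $\kappa^2$;
\item[(c)] for some $k\geq1$, $\varphi$ has a separating deformation of order $k$ that extends to order $\kappa k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (b) implies (c), and so does (a), by Proposition~\ref{families}~(2). We assume (c) and prove (a) and (b). We may suppose that $\varphi$ is not an embedding, since otherwise the trivial deformation works. Let $U\subset\SH^\circ$ be the open set parameterizing closed immersions.

\smallskip
\noindent{\it Step 1. The point $0$ lies in the closure of $U$.} By Lemma~\ref{chart}, the deformation of order $\kappa k$ given by (c) comes from a $\Delta_{\kappa k}$--point of $\SH$. Lift it to $x\in\kk[[t]]^n$. By \eqref{numbers}, $\kappa k+1\geq\beta^2(k+1)$. So Lemma~\ref{loj} gives $y\in\SH(\kk[[s]])$, with $t=s^e$, such that $y\equiv x$ modulo $t^{k+1}$. The arc $y$ is centered at $0$, and its generic point lies in $U$ by Proposition~\ref{families}~(1).

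\smallskip
\noindent{\it Step 2. Proof of (a).} Take an irreducible component of $\SH$ that contains $0$ and meets $U$. Cutting it with general hyperplanes through $0$, we find an irreducible curve $\Gamma$ of degree at most $\beta$ that contains $0$ and meets $U$. Let $T$ be a small neighborhood, in the normalization of $\Gamma$, of a point over $0$. The pullback $\Phi$ of the family of Lemma~\ref{chart} to $T$ proves (a).

\smallskip
\noindent{\it Step 3. Proof of (b).} Let $t$ be a local parameter of $T$. It suffices to show that $\Phi|_{\Delta_\kappa}$ is separating. Suppose that it has a double point $\xi$ over $A=\kk[s]/(s^{e(\kappa+1)})$. After linear changes of coordinates, $\xi$ lies in the chart $\Aff^N\times\Aff^{2m+1}$ of $\PP^N\times\PP^{2m+1}$. Write $\SO_\xi=A[u]/(u^2-\alpha)$. Since $\xi$ is a double point, its coordinates have the form
\[
(p,\ p'+uq),\qquad p\in A^N,\quad p',q\in A^{2m+1}.
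\]
Since $\xi$ is embedded, some entry of $q$ is a unit. Reordering and rescaling $u$, we may assume $q_1=1$.

Now regard $x\in\Aff^n$, $p$, $p'$, $q_2,\dots,q_{2m+1}$ and $\alpha$ as variables; there are at most $2b^2$ of them. Define an affine scheme $\mathcal D$ by two sets of equations. The first consists of polynomials in $x$, of degree at most $\beta$, with zero set $\Gamma$. For the second, substitute $(p,p'+uq)$ in the equations of $\SZ$, reduce modulo $u^2-\alpha$, and take the coefficients of $1$ and $u$. These have degree at most $3\rho+1\leq\beta$. By construction, $\xi$ gives an $A$--point of $\mathcal D$.

A closed point of $\mathcal D$ lying over $x\in\SH^\circ$ gives a double point of $\SZ_x\to\PP^N$. So $\mathcal D$ lies over the finite set $\Gamma\smallsetminus U$. Let $x_i$ be a coordinate which is not constant on $\Gamma$. There is a polynomial $f$ in one variable, with a simple root at $0$, such that $f(x_i)$ vanishes at all closed points of $\mathcal D$. By \ref{tools}~(2), $f(x_i)^{\beta^{2b^2}}$ is zero on $\mathcal D$, hence in $A$. But $f(x_i)$ has order at most $\deg\Gamma\leq\beta$ in $t$. Thus $\kappa+1\leq\beta^{2b^2+1}$, which contradicts \eqref{numbers}.
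\end{proof}

\begin{corollary}\label{cor}
\begin{enumerate}
\item An unobstructed $\varphi$ deforms to an embedding if and only if it has a separating deformation, and then it has one of order $\kappa$.
\item Suppose that $\varphi$ has smooth image and that $\Psi_2(\nu)$ is surjective. If $\nu$ extends to order $\kappa$, then $\varphi$ deforms to an embedding.
\item If a separating deformation $\wphi$ of order $k$ extends to every order, then there is a deformation $\Phi$ over a smooth algebraic curve such that $\Phi|_{\Delta_k}=\wphi$ and $\Phi_t$ is a closed immersion for $t\neq0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (1) and (2) follow from Theorem~\ref{main} and Proposition~\ref{compare}. For (3) we use Greenberg's theorem \cite{Gre}: for $l\gg k$, every $\Delta_l$--point of $\SH$ agrees modulo $t^{k+1}$ with a point of $\SH$ over the henselization of $\kk[t]_{(t)}$. Apply it to a point inducing an extension of $\wphi$ to order $l$. The resulting point is defined on an \'etale neighborhood of $0\in\Aff^1$, and we conclude by Proposition~\ref{families}.
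\end{proof}

\noindent By Proposition~\ref{compare}, part (3) contains \cite[Theorem 1.5]{GGP}.

\begin{remark}\label{optimal}
In no order can the hypothesis of Proposition~\ref{families}~(1) be weakened. Assume that $L$ is very ample and $H^1(L)=0$. Let $\Phi$ be a deformation over $\kk[[s]]$, given by sections $\sigma_j$ of a line bundle $\SL$, with a double point $\xi$ modulo $t^{k+1}$. The relative Hilbert scheme of two points of a smooth morphism is smooth, so $\xi$ lifts to a flat $\hat\xi$ over $\kk[[s]]$. Then $\sigma_j|_{\hat\xi}=c_j\tau+t^{k+1}\gamma_j$, where $c_j\in\kk[[s]]$ and $\tau$ generates $\SL|_{\hat\xi}$. By our assumptions the $\gamma_j$ extend to sections of $\SL$. The sections $\sigma_j-t^{k+1}\gamma_j$ define a deformation that agrees with $\Phi$ modulo $t^{k+1}$ and whose generic fiber is not an embedding.
\end{remark}

\section{A first application: morphisms from curves}\label{curves.section}

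For a cover of a smooth curve $Y$, the hypothesis $h^1(\SO_Y(1))=h^1(\mathcal E(1))=0$ of \cite[Theorem 1.8]{GGP} says that $H^1(L)=0$. Under this hypothesis the order in Theorem~\ref{main} drops to two. Step 1 below is an infinitesimal form of Halphen's classical dimension count.

\begin{theorem}\label{curves}
Assume that $X$ is a curve, $N\geq3$ and $H^1(L)=0$. Then $\varphi$ deforms to an embedding if and only if it has a separating deformation of order $2$.
\end{theorem}

\begin{proof}
The pair $(X,L)$ is unobstructed and sections of $L$ lift, so $\varphi$ is unobstructed. Thus the condition is sufficient by Corollary~\ref{cor}. Conversely, assume that $\varphi$ deforms to an embedding. If $\deg L\leq g+2$, then $h^0(L)\leq3$, so the embedded curves are nonspecial plane curves. These have degree at most $3$, and then $L$ is very ample. So either $L$ is very ample or $g+3\leq\deg L\leq2g$.

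Let $\SL$ be a lifting of $L$ to $X_{\kk[[t]]}$ and let $U=H^0(\SL)^\vee$, a free module. For a relative effective divisor $\xi$ of degree $2$ on $X_R$, let $\epsilon_\xi:R^2\to U\otimes R$ be the transpose of the restriction of sections to $\xi$. For a matrix with two columns, let $\delta$ denote the least valuation of its $2\times2$ minors.

\smallskip
\noindent{\it Step 1. We can choose $\SL$ so that $\delta(\epsilon_\xi)\leq1$ for all $\xi$.} This is clear if $L$ is very ample. Otherwise let $\Sigma\subset\operatorname{Pic}X$ be the image of
\[
X^{(2)}\times X^{(2g-\deg L)}\to\operatorname{Pic}X,\qquad(\xi,D)\mapsto\omega_X(\xi-D).
\]
Since $\dim\Sigma\leq g-1$, we can choose $\SL$ so that its first order class $\eta\in H^1(\SO_X)$ is not in the tangent cone to $\Sigma$ at $L$. Suppose that $\delta(\epsilon_\xi)>1$, with $\xi$ defined over $\kk[[s]]$ and $t=s^e$. Let $A=\kk[s]/(s^{e+1})$. As $L$ is base--point--free, the cokernel $H^1(\SL_A(-\xi))$ of the restriction map is isomorphic to $A$. By duality, so is $H^0(\omega_X\otimes\SL_A^{-1}(\xi))$. A generator is not killed by $s^e$, so it is nonzero modulo $s$ and defines a relative effective divisor $D$. Lifting $(\xi,D)$ to $\kk[[s]]$, we get an arc in $\Sigma$ of the form $L+s^e\eta+O(s^{e+1})$. This contradicts the choice of $\eta$.

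\smallskip
\noindent{\it Step 2. Choice of the sections.} Lift the coordinates of $\varphi$ to a map $\alpha_0:U\to\kk[[t]]^{N+1}$. By Step 1, $\SL$ embeds the generic fiber. Its secant variety has dimension at most $3$. Embed this variety by $w\mapsto(w,\alpha_0w/t)$ in the space of lines of $(U\oplus\kk[[t]]^{N+1})\otimes\kk((t))$, and let $F$ be its flat limit. Since $\dim F\leq3<N+1$, the graph of $-\alpha_1$ misses $F$ for a general constant matrix $\alpha_1$. Put $\alpha=\alpha_0+t\alpha_1$. If $w\in U\otimes R$ represents a point of the secant variety and $v(w)=0$, then $v(\alpha w)\leq1$. Indeed, otherwise $(w,\alpha_0w/t)$ would specialize to a point of $F$ on that graph.

Let $U_\xi$ be the saturation of the image of $\epsilon_\xi$. The map $\alpha|_{U_\xi}$ has nonzero reduction, because $\varphi$ is a morphism. So its first elementary divisor is a unit, and by the above the second has valuation at most $1$. Hence
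\[
\delta(\alpha\epsilon_\xi)=\delta(\alpha|_{U_\xi})+\delta(\epsilon_\xi)\leq2.
\]
A double point modulo $t^3$ of the deformation defined by $\alpha$ would lift to a divisor $\xi$ with $\delta(\alpha\epsilon_\xi)\geq3$. So the restriction of this deformation to $\Delta_2$ is separating.
\end{proof}

\begin{example}\label{example}
Let $X$ be a non--hyperelliptic curve of genus $g\geq3$ and let $L=\omega_X(x_1+x_2)$, with $x_1\neq x_2$. The only double point of the morphism given by $|L|$ is $x_1+x_2$. Take a basis $\sigma_0,\dots,\sigma_g$ of $H^0(L)$ such that $\sigma_1$ vanishes at $x_1$ and $x_2$ and has no common zero with $\sigma_0$. Then $\varphi=(\sigma_0:\sigma_1:0:\dots:0)$ is a cover $\pi=\sigma_1/\sigma_0$ of a line in $\PP^g$. As $\deg L\geq g+3$, Steps 1 and 2 above show that it deforms to an embedding. Its first order deformations have the form $(\tilde\sigma_0:\tilde\sigma_1:t\tau_2:\dots:t\tau_g)$ with $\tau_j\in H^0(L)$, and each $\tau_j/\sigma_0$ has the same value at $x_1$ and $x_2$. So the image of $\Psi_2(\nu)$ never generates the algebra $\pi_*\SO_X$.

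(1) If $\sigma_1$ has a simple zero at $x_1$, \emph{no first order deformation is separating}. Indeed, take any section of $\widetilde X\to\Delta_1$ through $x_2$. Since $\tilde\sigma_1/\tilde\sigma_0$ is \'etale at $x_1$, it takes the same value on some section through $x_1$. The two sections form a double point. Thus the order in Theorem~\ref{curves} is sharp.

(2) Since $h^0(L(-2x_1-2x_2))=g-2>0$, we may instead take $\sigma_1$ vanishing doubly at both points. Then \emph{there is a separating first order deformation}. The normal sheaf of $\pi$ has finite support, so $\pi$ has a first order deformation which, in local trivializations, is $\pi+t$ near $x_1$ and $\pi$ near $x_2$. Complete it with $\tau_j=\sigma_j$. As in the proof of Proposition~\ref{compare}, a double point over $A=\kk[s]/(s^{2e})$ reduces modulo $t$ to a double point of $|L|$. So it is given by values $u_1,u_2\in sA$ of local parameters at $x_1$ and $x_2$. The first derivatives of a section of $L(-x_1-x_2)$ at these points can be prescribed, since $g-2=h^0(L)-3$. Hence $(u_1,u_2)\subset(u_1,u_2)^2+tA$, so $u_1,u_2\in tA$. Then $\pi(u_1)+t=\pi(u_2)$ becomes $t=0$, which is false in $A$.
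\end{example}

\section{A second application: double covers that need exponential order}\label{lower.section}

In this section we show that the growth of $\kappa$ cannot be avoided. We fix $m\geq2$ and let $r\geq2$ vary. We carry out two constructions at once, called Case I and Case II. Both start from a plane configuration of polynomial size that computes $z\mapsto z^{2^r}$.

\begin{noname}\label{conf}
{\bf The configuration.} We use affine coordinates $(x,y)$ on $\PP^2$ and mark the following points and curves.
\begin{enumerate}
\item \emph{Fixed points}: those of $\{0,\dots,4r+4\}^2$, and the points at infinity of the lines $x=0$, $y=0$ and $y=x$.
\item \emph{Fixed curves}: the line at infinity; the lines $x=j$ and $y=j$ for $0\leq j\leq4r+4$; the lines $y=x$, $y=x-1$ and $\Lambda:x=2y+1$; and, for $1\leq i\leq r$, the conics
\[
\Gamma_i:\ y=i+\tfrac34+(x-2i-\tfrac12)^2=i+1+(x-2i)(x-2i-1).
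\]
\item \emph{Mobile points}: $P_i=(2i+\frac12,i+\frac34)\in\Gamma_i$ for $1\leq i\leq r$, and $Q_i=(2i+\frac12,i-\frac14)\in\Lambda$ for $1\leq i\leq r+1$.
\item \emph{Mobile lines}: the vertical lines $Q_iP_i$ and the horizontal lines $P_iQ_{i+1}$.
\end{enumerate}
Let $\ell_i$ be the line $x+2y=4i$, which contains $(4i,0)$, $(0,2i)$ and $Q_i$. In Case I we put $i_0=r+1$. In Case II we put $i_0=1$ and add $\ell_{r+1}$ to the fixed curves. In neither case is $\ell_{i_0}$ marked.

Below, $A$ is a local $\kk$--algebra with residue field $\kk$, either Artinian or equal to $\kk[t]_{(t)}$. An element $z$ of its maximal ideal is \emph{admissible} if we are in Case I, or if we are in Case II and $z^{2^r}=0$. A deformation of the configuration is a lifting to $\PP^2_A$ of the marked points and curves that preserves all incidences between a marked point and a marked curve.
\end{noname}

\begin{lemma}\label{squaring}
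Each admissible $z$ defines a deformation of the configuration in which the fixed points and curves are constant and
\[
Q_i=\Bigl(2i+\frac12+\frac{z_i}2,\ i-\frac14+\frac{z_i}4\Bigr),\qquad z_i=z^{2^{i-1}}.
\]
Up to an automorphism of $\PP^2_A$, there are no other deformations.
\end{lemma}

\begin{proof}
Given a deformation, we may assume that $(0,0)$, $(1,1)$ and the points at infinity of the axes are constant. A line through two constant points is constant, and so is a point on two constant lines. Hence the line at infinity, the line $y=x$ and their common point are constant. So are the lines $x=0,1$ and $y=0,1$, the point $(1,0)$ and the line $y=x-1$. If $y=j$ is constant, then so are, in turn, $(j+1,j)$, $x=j+1$, $(j+1,j+1)$ and $y=j+1$. Thus all fixed points are constant. Each fixed line contains two of them, and $\Gamma_i$ contains five (with $|x-2i|\leq2$), so all fixed curves are constant.

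The mobile lines stay vertical or horizontal. Since $Q_i$ stays on $\Lambda$, it has the displayed form for some $z_i$. Then $P_i=(2i+\frac12+\frac{z_i}2,\,i+\frac34+\frac{z_i^2}4)$, so $z_{i+1}=z_i^2$. The function $x+2y-4i$ has the value $z_i$ at $Q_i$, so in Case II we also get $z_{r+1}=0$.

It remains to see that there are no other incidences involving mobile elements. At a mobile point none of $x$, $y$, $x-y$ is an integer. A mobile line contains only its two mobile points and its point at infinity. No $P_j$ lies on $\Lambda$, and the only mobile point on $\ell_i$ is $Q_i$. Finally, $P_j\in\Gamma_i$ means $j-i=4(j-i)^2$, so $j=i$; and $Q_j\in\Gamma_i$ means $j-i-1=4(j-i)^2$, which is impossible.
\end{proof}

\begin{noname}\label{construction}
{\bf The double cover.} We omit pullbacks of divisors from the notation. Let $S$ be the blow--up of $\PP^2$ at all marked points $p$, with exceptional curves $e_p$ and line class $h$. Put
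\[
G=2h-e_{(4i_0,0)}-e_{(0,2i_0)}-e_{Q_{i_0}}.
\]
Three distinct points impose independent conditions on conics, so $H^1(S,G)=0$. Let $C_j\subset S$ be the strict transforms of the marked curves and choose distinct points $a_j\in\PP^{m-1}$. Let $W$ be the blow--up of $V=S\times\PP^{m-1}$ along the smooth curve $Z=\coprod C_j\times\{a_j\}$, with exceptional divisor $F$.

The divisor $D_S=h+\sum_p(h-e_p)$ is very ample on $S$. The divisors $D_S\pm G$ are base--point--free, being sums of classes $h$ and $h-e_p$. Let $D_V$ be the sum of $D_S$ and a hyperplane of $\PP^{m-1}$, and let $a=D_V\cdot Z$. By \ref{tools}~(3), applied to each component of $Z$, the divisor $aD_V-F$ is base--point--free. Hence $(a+1)D_V-F$ is very ample. So are $D=(a+2)D_V-F$ and $D\pm G$.

Let $Y\subset W$ be a general member of $|K_W+(2m+5)D|$ and put $M=K_Y+(2m+3)D$. Let $\pi:X\to Y$ be the double cover with $\pi_*\SO_X=\SO_Y\oplus\SO_Y(-M)$ branched along a general $B\in|2M|$. Embed $Y$ in a linear subspace $\PP^{2m+1}\subset\PP^N$ by general sections of $M+G$. Let $\varphi:X\to\PP^N$ be the composition, so that
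\[
\pi_*L=\SO_Y(M+G)\oplus\SO_Y(G).
\]
The next lemma justifies these choices.
\end{noname}

\begin{lemma}\label{vanishing}
The divisors $Y$, $M$ and $M+G$ are very ample, so $X$ and $Y$ are smooth and irreducible of dimension $m$. Moreover:
\begin{enumerate}
\item $H^2(\ST_W(-Y))=0$ and $H^1(\ST_Y(-M))=0$;
\item $H^1$ vanishes for $\SO_W(Y)$, $\SO_Y$, $\SO_Y(2M)$, $\SO_Y(M+G)$, $\SO_Y(G)$, $\SO_X$ and $L$, and $H^0(Y,G)=H^0(S,G)$;
\item $L^m$ and $g$ are at most $r^c$, where $c$ depends only on $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be very ample on a smooth projective $n$--fold. Then $\Omega(2D)$ is globally generated, and so is its determinant $K+2nD$. This gives the very ampleness of $Y$, $Y-G$, $M$ and $M+G$. Griffiths' theorem \cite[\S7.3]{Laz} says that $\omega\otimes\mathcal G\otimes\det\mathcal G\otimes\SO(D)$ has no higher cohomology if $\mathcal G$ is a globally generated bundle. Taking $\mathcal G=\Omega(2D)$ and dualizing, we get $H^i(\ST(-K-(2n+3)D))=0$ for $i<n$. Applied to $W$ and to $Y$, this is (1).

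We have $H^1(\SO_W)=0$ and $H^i(W,G)=H^i(S,G)$. By Kodaira vanishing, $H^i(W,-Y)=H^i(W,G-Y)=0$ for $i\leq2$. This gives the claims on $\SO_Y$ and $\SO_Y(G)$. The rest of (2) follows from Kodaira vanishing and the splittings of $\pi_*\SO_X$ and $\pi_*L$.

There are $O(r^2)$ marked points and $O(r)$ marked curves. So $a$ and $D^{m+1}\leq(a+2)^{m+1}D_V^{m+1}$ are bounded by powers of $r$. Let $\Theta$ be the sum of the three nef divisors $D$, $D+G$ and $K_W+(2m+2)D$ on $W$. We have $G\cdot D^m\leq D^{m+1}$. The genus of a curve section of $(W,D)$ is at most that of a smooth plane curve of the same degree, so $K_W\cdot D^m\leq(D^{m+1})^2$. Hence $\Theta\cdot D^m$ is bounded by a power of $r$, and so is $\Theta^{m+1}$ by \ref{tools}~(4). The latter bounds all intersection numbers of the three divisors. Since $K_X=\pi^*(K_Y+M)$, both $L^m$ and $2g-2$ are linear combinations of these numbers, with coefficients depending only on $m$.
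\end{proof}

\noindent Given an admissible $z\in A$, we can repeat Construction~\ref{construction} over $A$. We start with the configuration of Lemma~\ref{squaring} and choose successively liftings of the $a_j$, of the equation of $Y$, of the equation of $B$ and of the $N+1$ coordinates of $\varphi$. The last ones are arbitrary sections of $L_A=\pi_A^*\SO(M_A+G_A)$ lifting the given ones. We call the result $\varphi_A:X_A\to\PP^N_A$ a \emph{standard deformation with parameter $z$}. By Lemma~\ref{vanishing}~(2), all the modules of sections involved are free and commute with base change. So these liftings exist, and they extend along any surjection $A'\to A$ once $z$ has been lifted to an admissible element. For the same reason,
\[
H^0(L_A)=H^0(Y_A,M_A+G_A)\oplus H^0(S_A,G_A).
\]

\begin{proposition}\label{standard}
Every deformation of $\varphi$ over an Artinian ring $A$ is standard. In Case I, $\varphi$ is unobstructed.
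\end{proposition}

\begin{proof}
Let $X_A\to\PP^N_A$ be a deformation. We undo the steps of the construction.

The anti--invariant part of $\pi_*\ST_X$ under the covering involution $\iota$ is $\ST_Y(-M)$. So $\iota$ acts trivially on $H^1(\ST_X)$. We claim that $\iota$ lifts to an involution of $X_A$. Suppose it has been lifted over $A/J$, where $J$ is killed by the maximal ideal. It then acts on the affine space of liftings of $X_{A/J}$ to $A$ as an involution with trivial linear part, hence trivially. So it lifts to an automorphism $\iota'$ of $X_A$. We have $\iota'^2=1+\theta$ with $\theta\in H^0(\ST_X)\otimes J$ invariant, and $\iota'\circ(1-\theta/2)$ is an involution. This proves the claim, so $X_A$ is a double cover of a deformation $Y_A$ of $Y$.

Recall that a morphism of deformation functors is smooth, hence surjective, if it is surjective on tangent spaces and injective on obstruction spaces \cite[Proposition 2.3.6]{Ser}. Deformations of a smooth pair $(V,Z)$ are governed by the sheaf $\ST_V\langle Z\rangle$ of vector fields tangent to $Z$. We use this as in Horikawa's theorems \cite{Hor}. The sequence
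\[
0\to\ST_W(-Y)\to\ST_W\langle Y\rangle\to\ST_Y\to0
\]
and Lemma~\ref{vanishing}~(1) show that $Y_A$ is a divisor in a deformation $W_A$ of $W$. For a blow--up $W\to V$ with smooth center $Z$, the direct image of $\ST_W$ is $\ST_V\langle Z\rangle$ and the higher direct images vanish. So $W_A$ is the blow--up of a deformation $(V_A,Z_A)$ of $(V,Z)$. Since $H^1(\ST_S)=H^1(\ST_V)$ and $H^2(\ST_S)\subset H^2(\ST_V)$, we have $V_A=S_A\times\PP^{m-1}$. By the statement on blow--ups again, $S_A$ is the blow--up of $\PP^2_A$ along liftings of the marked points.

The ring of global functions of each component of $Z_A$ is $A$. So that component projects to an $A$--point of $\PP^{m-1}$, and has the form $C_{j,A}\times\{a_{j,A}\}$. Since $H^1(\SO_S)=0$, the class of $C_{j,A}$ is $(h\cdot C_j)h-\sum e_p$, the sum being over the marked points on the corresponding marked curve. Thus $C_{j,A}$ comes from a plane curve over $A$ through the liftings of those points. We have obtained a deformation of the configuration, and Lemma~\ref{squaring} gives $z$.

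Finally, $H^1(\SO_W)$, $H^1(\SO_Y)$ and $H^1(\SO_X)$ vanish, so the liftings of the line bundles $\SO_W(Y)$, $\SO_Y(M)$ and $L$ are the standard ones. Hence the deformation is standard. In Case I every lifting of $z$ is admissible, so $\varphi$ is unobstructed.
\end{proof}

\begin{lemma}\label{base}
Let $\varphi_A$ be standard with parameter $z$ and put $\zeta=z_{i_0}$, so $\zeta=z^{2^r}$ in Case I and $\zeta=z$ in Case II.
\begin{enumerate}
\item The base ideal of $|G_A|$ on $Y_A$ contains $\zeta$.
\item If $\zeta=0$, then $\varphi_A$ has a double point.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose coordinates on $\PP^2_A$ in which $\ell_{i_0}$ is $X_2=0$ and the three points defining $G_A$ are $(1:0:0)$, $(0:1:0)$ and $(1:1:\zeta)$. Let $\mathfrak a$ be the ideal sheaf of their union. The conics
\[
X_0(X_2-\zeta X_1),\qquad X_1(X_2-\zeta X_0),\qquad X_2(X_2-\zeta X_0)
\]
form a basis of $H^0(G_A)$. On the chart $X_0=1$ we have $\mathfrak a=(X_2-\zeta X_1,\,X_1(X_1-1))$, while the first two conics generate $(X_2-\zeta X_1,\,\zeta X_1(X_1-1))\supset\zeta\mathfrak a$. The chart $X_1=1$ is symmetric, and the third conic is a unit at $(0:0:1)$. Since $\mathfrak a\,\SO_{S_A}=\SO(G_A-2h)$, this proves (1).

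If $\zeta=0$, all three conics contain $\ell_{i_0}$. Take $p\in\ell_{i_0}$ on no marked curve. The general very ample divisor $Y$ meets the fiber $\{p\}\times\PP^{m-1}$ of $W\to\PP^2$ transversally. So $Y_A\to\PP^2_A$ is smooth at some point over $p$, and the constant section $p$ lifts to a section $y_A$ of $Y_A$. All sections of $G_A$ vanish on $y_A$. Hence, on $\xi=\pi_A^{-1}(y_A)$, every section of $L_A$ is a pullback from $y_A$. So $\xi$ is a double point.
\end{proof}

\begin{theorem}\label{lower}
For every $m\geq2$ there is a constant $c$ with the following property. For every $r\geq2$ there exist morphisms $\varphi:X\to\PP^N$ of each of the two kinds below, which are double covers of smooth $m$--dimensional subvarieties, with $H^1(L)=0$ and with degree and sectional genus at most $r^c$.
\begin{enumerate}
\item For any $N\geq2m+1$: $\varphi$ is unobstructed and deforms to an embedding, but it has no separating deformation of order less than $2^r$.
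\item For any $N\geq2m+4$: $\varphi$ has a separating deformation of order $2$ that extends to order $2^r-1$, but it does not deform to an embedding.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1) we use Case I. By Proposition~\ref{standard}, $\varphi$ is unobstructed and any deformation of order $k$ is standard, with parameter $z\in(t)$. If $k<2^r$, then $\zeta=z^{2^r}=0$, so the deformation has a double point by Lemma~\ref{base}~(2).

Now take $A=\kk[t]_{(t)}$ and $z=t$. On the generic fiber of $Y_A$ the divisor $M+G$ is very ample, and $G$ is base--point--free by Lemma~\ref{base}~(1). On the geometric generic fiber of $X_A$, the first summand of $H^0(L_A)$ separates all subschemes of length two except the fibers of $\pi$, and these are separated once we add the second summand. So $L$ is very ample there. As $N\geq2m+1$, the $(N+1)$--tuples of sections that embed the generic fiber form a nonempty open subset of an affine space over $\kk(t)$. The tuples lifting the coordinates of $\varphi$ are Zariski dense in that space, so one of them gives an embedding. Spreading out over a neighborhood of $0\in\Aff^1$, we see that $\varphi$ deforms to an embedding.

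\smallskip
For (2) we use Case II. Let $A=\kk[t]/(t^{2^r})$; then $z=t$ is admissible. We lift the first $2m+2$ coordinates of $\varphi$ to sections of $M_A+G_A$, which embed $Y_A$. The remaining coordinates are zero. We lift three of them to $t$ times a basis of $H^0(G_A)$, and the others to zero. By Lemma~\ref{base}~(1), the image of $\SO_{\PP^N_A}$ in $\varphi_{A*}\SO_{X_A}$ contains $\SO_{Y_A}\oplus t^2\SO_{Y_A}(-M_A)$. So $\SF(\varphi_A|_{\Delta_2})=\varphi_*\SO_X$, and $\varphi_A|_{\Delta_2}$ is separating by Proposition~\ref{compare}.

Finally, let $\Phi$ be any deformation of $\varphi$ over a smooth curve and let $k\geq1$. Modulo $t^{2^r(k+1)}$ it is standard, with a parameter satisfying $z^{2^r}=0$. This forces $z\equiv0$ modulo $t^{k+1}$. By Lemma~\ref{base}~(2), $\Phi|_{\Delta_k}$ is not separating. Since $k$ is arbitrary, Proposition~\ref{families}~(2) shows that $\varphi$ does not deform to an embedding.
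\end{proof}

\begin{corollary}\label{growth}
Fix $m\geq2$ and $N\geq2m+1$. Let $\kappa_0(d)$ be the least integer that can replace $\kappa$ in Theorem~\ref{main} for all finite morphisms from smooth $m$--folds to $\PP^N$ with degree and sectional genus at most $d$. There is $\varepsilon>0$, depending only on $m$, such that for all large $d$
\[
2^{d^\varepsilon}\leq\kappa_0(d)\leq2^{d^{300N^3}}.
\]
The same bounds hold if only unobstructed double covers of smooth subvarieties are considered.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main}, and Theorem~\ref{lower}~(1) with $r=\lfloor d^{1/c}\rfloor$.
\end{proof}

\begin{remark}
We have not determined the exact exponent of $d$ in Corollary~\ref{growth}. Theorem~\ref{main} also holds when $N\leq2m$ and when $X$ is a curve with $H^1(L)\neq0$, but in these two ranges we prove no matching lower bound.
\end{remark}

\end{document}
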